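\documentclass[prd,aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\cC{{\cal C}}
\def\cS{{\cal S}}
\def\cG{{\cal G}}
\def\eps{\epsilon}

\title{Time and angle dependent backgrounds from data on the singularity:
$S^1\times S^2$ Gowdy models with four free functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sector inside the horizon of a stationary axisymmetric black hole is an
$S^1\times S^2$ Gowdy model. We replace the horizon by a surface that may be
singular, and generate unpolarized Gowdy models from data prescribed on all of
it, poles included. The data are four free functions of the angle, with
asymptotic velocity below one, subject to one condition at each pole and one
integral condition. Each set of data gives exactly one vacuum solution, smooth
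at both axes. The correspondence is a homeomorphism onto an open set of smooth
Gowdy models which contains the Kerr interior. For this topology, this settles
a question left open by St\aa hl and Rendall. Horizons and curvature
singularities can be distributed over the initial surface at will.
\end{abstract}

\maketitle

\section{INTRODUCTION}

The region $r<2m$ of the Schwarzschild solution is a cosmological model.
Putting $r=m(1+\cos t)$ and calling the static coordinate $\chi$, one obtains
the Kantowski-Sachs metric \cite{ks}
\be
ds^2=m^2(1+\cos t)^2(-dt^2+d\theta^2+\sin^2\theta\,d\varphi^2)
+\tan^2(t/2)\,d\chi^2 ,
\ee
which begins at a horizon, $t=0$, and ends in a curvature singularity, $t=\pi$.
When $\chi$ is made periodic this is the simplest Gowdy model \cite{gowdy} on
$S^1\times S^2$.

Obreg\'on, Quevedo and Ryan \cite{oqr} applied the same ``horizon method'' to
the Zipoy-Voorhees, Tomimatsu-Sato and Erez-Rosen metrics. They obtained
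explicit backgrounds depending on $t$ and $\theta$, and found that the surface
$t=0$ can be a horizon or a singularity, with a behavior that varies with the
angle. In each case this behavior is inherited from a particular exterior
solution. One would like to prescribe it freely, and to know whether the
resulting models are typical.

The general Gowdy solution depends on four functions of one variable. On $T^3$
all four can be prescribed at the singularity \cite{kr,rendall}, and the
asymptotic behavior is stable \cite{ring}. With spherical topology the
symmetry axes meet the singularity, and the models that have been constructed
from their asymptotics belong to three smaller classes:

\begin{center}
1) polarized models \cite{im}, with two functions;\\
2) models with a regular horizon \cite{ha,bh}, with two functions;\\
3) the Fuchsian solutions of St\aa hl \cite{stahl}, with three functions.
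\end{center}

St\aa hl also found solutions with four functions, but they are not regular at
the axis. He showed that regularity forces the velocity at the axis out of the
range where his method gives four functions, and suggested that a spike forms
there. Rendall \cite{survey} asked whether this loss of a function is essential
or a failure of the technique. The construction without symmetry in \cite{fl}
needs three distinct Kasner exponents, which is impossible on an axis.
Recently Cacciatori and Ursino \cite{cu} proved residual strong cosmic
censorship on $S^3$. Their work includes a small-data estimate near the axes,
but it proceeds from Cauchy data and does not prescribe the asymptotics.

We show here that no function is lost on $S^1\times S^2$, and that the
solutions obtained fill an open set. We use the Ernst potential of the
rotational Killing vector, whose velocity vanishes at the poles. Its twist part
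behaves like a field of spin two, as is known from \cite{ik} and, for Gowdy
models, from \cite{cu}. The remaining difficulty is that the usual expansions
degenerate where the velocity vanishes. We replace them by Lagrange's variation
of constants for geodesics of the hyperbolic plane, which treats all velocities
in $[0,1)$ together. Correcting an approximate solution by energy estimates
follows \cite{rendall,fl}. The use of a parallel frame and of interpolation in
the stability proof follows \cite{frs}.

Section II contains the field equations and the result. In Section III we give
two forms of the evolution equation that are regular at the axes. Sections IV
and V construct the Ernst potential and the metric. Section VI describes the
surface $t=0$ and returns to the metrics of \cite{oqr}, and Section VII contains
our conclusions. Two energy inequalities are proved in the Appendix.

\section{GENERAL CONSIDERATIONS}

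Let $E_s$ be the space of functions $\sin^s\theta\,f(\cos\theta)$ with
$f\in C^\infty[-1,1]$. These are the smooth $2\pi$-periodic functions of parity
$(-1)^s$ that vanish to order $s$ at $\theta=0,\pi$. We write $|\cdot|_k$ for
the $C^k$ norm in $\theta$. A {\it Gowdy model} is a vacuum metric
\be
ds^2=e^M(-dt^2+d\theta^2)+X(d\varphi+Q\,d\chi)^2+\frac{R^2}{X}d\chi^2,
\qquad R=\sin t\sin\theta,\quad X=e^u\sin^2\theta, \label{met}
\ee
where $u,M,Q$ are smooth functions of $t\in(0,\pi)$ with values in $E_0$, and
$M=u$ at $\theta=0,\pi$. These conditions make the metric smooth on
$(0,\pi)\times S^1\times S^2$. Adding a constant to $Q$ is a local isometry, so
we set $Q(\pi/2,0)=0$. The space of models carries the topology of smooth
convergence on compact sets. We will use the theorem of Chru\'sciel
(\cite{chr}, Theorem 6.3) that a solution of this form given on an interval of
$t$ extends uniquely to $0<t<\pi$.

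One of the field equations says that there is a twist potential $Y$ with
\be
dY=\frac{X^2}{R}(Q_\theta\,dt+Q_t\,d\theta). \label{twist}
\ee
Since $Y_t\in E_4$ and $Y_\theta\in E_3$, we can fix the additive constant so
that
\be
Y=Y_J+\psi\sin^2\theta,\qquad Y_J=2J(3\cos\theta-\cos^3\theta),\qquad
\psi\in E_2. \label{YJ}
\ee
The constant $J$ is the angular momentum. The Ernst potential $\Phi=(X,Y)$
takes values in the hyperbolic plane, with metric $(dX^2+dY^2)/X^2$ and
covariant derivative $D$. We introduce
\be
\tau=-\ln\tan(t/2),\qquad \eps=\sin t={\rm sech}\,\tau ,
\ee
so that $t\to0$ corresponds to $\tau\to\infty$. (This is not the $\tau$ of
\cite{oqr}.) The Ernst equation is
\be
D_\tau\Phi_\tau=\eps^2(D_\theta+\cot\theta)\Phi_\theta . \label{ernst}
\ee
Conversely, a solution of (\ref{ernst}) with $u\in E_0$ and $\psi\in E_2$
determines $Q\in E_0$ through (\ref{twist}).

With $f_\pm=f_t\pm f_\theta$, the remaining equations are the constraints
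$(\ln Xe^M)_\pm R_\pm=R_{\pm\pm}+\frac12R|\Phi_\pm|^2$ \cite{geroch,chr}. In
terms of $\Gamma=M+u$ they read
\be
R_\pm\Gamma_\pm=RW_\pm,\qquad R_\pm=\sin(\theta\pm t),\qquad
W_\pm=\frac12|\Phi_\pm|^2-\frac{2}{\sin^2\theta}. \label{con}
\ee
The second order equation for $M$ follows from these where $R_\pm\neq0$, and
hence everywhere by continuity.

Without its right side, (\ref{ernst}) is the geodesic equation. For each
$(\tau,\theta)$ consider the {\it osculating geodesic}, which has position
$\Phi$ and velocity $\Phi_\tau$ at parameter $\tau$. Write its position and
velocity at parameter zero as
\be
(X_0,Y_0)=(e^{u_0}\sin^2\theta,\;Y_J+\psi_0\sin^2\theta),\qquad
X_0(\alpha\,\partial_X+\beta\,\partial_Y).
\ee
We say that a solution {\it has asymptotic data} if $u_0,\psi_0,\alpha,\beta$
converge in $C^\infty$ as $\tau\to\infty$, and the limiting velocity
$v=(\alpha^2+\beta^2)^{1/2}$ is less than one everywhere. From now on these
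symbols denote the limits.

Let ${\cal D}$ be the set, with the $C^\infty$ topology, of all
\be
J\in\mathbb R,\qquad u_0\in E_0,\qquad \psi_0,\alpha,\beta\in E_2,\qquad
\alpha^2+\beta^2<1,
\ee
that satisfy the balance condition
\be
2u_0(0)-2u_0(\pi)=\int_0^\pi\left[\frac{\alpha X_0'+\beta Y_0'}{X_0}
+\frac{v^2}{2}\cot\theta\right]d\theta . \label{bal}
\ee

\medskip\noindent
{\bf Theorem.} {\it
(a) Every element of ${\cal D}$ is the asymptotic data of exactly one Gowdy
model.

(b) The Gowdy models that have asymptotic data form an open set ${\cal U}$ in
the space of all Gowdy models. Their data lie in ${\cal D}$, and the map
${\cal U}\to{\cal D}$ is a homeomorphism.

(c) For a model in ${\cal U}$ and $\sup v<a<1$, the hyperbolic distance from
$\Phi(\tau,\theta)$ to the point with parameter $\tau$ on the limiting geodesic
is at most $Ce^{-2(1-a)\tau}$, uniformly in $\theta$. The function
$M+u+\frac12v^2\tau$ converges uniformly.}
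\medskip

Condition (\ref{bal}) can always be met by changing $u_0$ in an arbitrarily
small polar cap. Indeed, add $c\,\zeta(\theta)$ to $u_0$, where $\zeta\in E_0$
decreases from $1$ at $\theta=0$ to $0$ for $\theta\ge\theta_1$. The left side
changes by $2c$. The right side changes by at most a constant times
$\theta_1^2$, uniformly for bounded $c$. For small $\theta_1$ the intermediate
value theorem then supplies $c$.

\section{THE EQUATIONS AT THE AXES}

We represent the hyperbolic plane as the hyperboloid
$\la y,y\ra\equiv-y^+y^-+(y^\perp)^2=-1$, $y^\pm>0$, and put
\be
y=(y^+,y^-,y^\perp)=(e^u+e^{-u}\psi^2,\;e^{-u},\;e^{-u}\psi).
\ee
A vector is called {\it regular} if its $\pm$ components are in $E_0$ and its
$\perp$ component is in $E_2$. The generators ${\sf B}y=(y^+,-y^-,0)$ and
${\sf N}y=(2y^\perp,0,y^-)$ act on $(e^u,\psi)$ as a dilation and a
translation. Thus $\Phi$ is the image of $y$ under the isometry
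$\exp(Y_J{\sf N})\exp({\sf B}\ln\sin^2\theta)$, and $\Phi_\theta$ corresponds to
$\nabla y$, where
\be
\nabla=\partial_\theta+2\cot\theta\,{\sf B}-6J\sin\theta\,{\sf N}.
\ee
Equation (\ref{ernst}) becomes
\be
y_{\tau\tau}-\la y_\tau,y_\tau\ra y=\eps^2(Z+\la Z,y\ra y),\qquad
Z=(\nabla+\cot\theta)\nabla y-4\cot^2\theta\,y. \label{wm}
\ee
The multiple of $y$ subtracted in $Z$ drops out of the equation. In components,
\begin{align}
Z^+&=(\partial_\theta^2+5\cot\theta\,\partial_\theta-2)y^+
-24J(\sin\theta\,\partial_\theta+2\cos\theta)y^\perp+72J^2\sin^2\theta\,y^-,
\nonumber\\
Z^-&=(\partial_\theta^2-3\cot\theta\,\partial_\theta+2)y^-,\\
Z^\perp&=(\partial_\theta^2+\cot\theta\,\partial_\theta-4\cot^2\theta)y^\perp
-12J\sin\theta\,\partial_\theta y^- .\nonumber
\end{align}
So $y\mapsto Z$ is a linear map of regular vectors to regular vectors, and
$|Z|_k\le C_k|y|_{k+2}$.

\subsection{Variation of constants}

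The geodesic flow $\cG_\tau$ takes a point $x$ and a tangent vector $V$ to
\be
y=\cC x+\cS V,\qquad y_\tau=\sigma\cS x+\cC V, \label{flow}
\ee
where $\sigma=\la V,V\ra$, $\cC=\cosh(\tau\sqrt\sigma)$ and
$\cS=\sinh(\tau\sqrt\sigma)/\sqrt\sigma$. Both $\cC$ and $\cS$ are entire in
$\sigma$. For a solution of (\ref{wm}) put
$w(\tau)=(x,V)=\cG_{-\tau}(y,y_\tau)$. Having asymptotic data means that $w$
converges in $C^\infty$ to a limit $w_\infty$ of speed less than one. We use
\[
(x^+-x^-,\;x^\perp,\;V^+-V^-,\;V^\perp)\in E_0\times E_2\times E_0\times E_2
\]
as linear coordinates on the regular pairs $w$.

Equation (\ref{wm}) says that $d\cG_\tau(w_\tau)=(0,\eps^2(Z+\la Z,y\ra y))$.
The flow preserves the symplectic form. Hence every variation
$(\delta x,\delta V)$, with induced variation $\delta y$ of (\ref{flow}),
satisfies
\[
\la V_\tau,\delta x\ra-\la x_\tau,\delta V\ra=\eps^2\la Z,\delta y\ra .
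\]
Take the variations $(0,e)$ and $(e,\la V,e\ra x)$, with $e$ tangent at $x$.
Writing $Z_x=Z+\la Z,x\ra x$, we obtain
\begin{align}
x_\tau&=-\eps^2\big[\cS Z_x+2\la Z,\cC_\sigma x+\cS_\sigma V\ra V\big],
\nonumber\\
V_\tau&=\eps^2\big[\cC Z_x+\cS\la Z,x\ra V\big]+\la V,x_\tau\ra x .
\label{osc}
\end{align}
We abbreviate this as $w_\tau=F(\tau,w)$. The function $F$ is local in $\theta$
and preserves regularity.

Fix $a_1<a<1$ and put $\lambda=2(1-a)$. For $0\le\sigma\le a_1^2$ and
$\tau\geq0$, the power series show that every derivative of $\cC$ and $\cS$
with respect to $\sigma$ and $\tau$ is bounded by a constant times $e^{a\tau}$.
Each term of (\ref{osc}) contains $\eps^2$ and exactly two such factors, one of
them inside $Z$. Therefore, if $w,\tilde w$ are bounded in $C^{k+2}$ and have
speed at most $a_1$,
\be
|F(\tau,w)|_k\le C_ke^{-\lambda\tau},\qquad
|F(\tau,w)-F(\tau,\tilde w)|_k\le C_ke^{-\lambda\tau}|w-\tilde w|_{k+2}.
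\label{lip}
\ee
The derivatives of $F$ obey the corresponding bounds. Below,
$f=O(e^{\gamma\tau})$ means that $|f|_k\le C_ke^{\gamma\tau}$ for {\it every}
$k$ and all large $\tau$.

\subsection{The parallel frame}

The estimate (\ref{lip}) loses derivatives, so we need a second formulation.
Rotate the orthonormal frame $\partial_uy$, $e^u\partial_\psi y$ through an
angle $\vartheta\in E_2$ with $\vartheta_\tau=Y_\tau/X$. The resulting frame
$e_1,e_2$ is parallel in $\tau$. Define
\be
y_\tau=p_1e_1+p_2e_2,\qquad \nabla y=(2\cot\theta+q_1)e_1+q_2e_2,\qquad
A=\la\nabla e_1,e_2\ra=\vartheta_\theta-\frac{Y_\theta}{X}.
\ee
The matrix $h$ with columns $y,e_1,e_2$ satisfies $h_\tau=h\,{\bf p}$, that is,
$\partial_\tau e_i=p_iy$. The matrix ${\bf p}$ is symmetric and has norm $|p|$.

We have $p_1\in E_0$, $p_2\in E_2$ and $q_1,q_2,A\in E_1$. In addition,
\[
q_2+A=\vartheta_\theta-(2\cot\theta+u_\theta)\sin\vartheta
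+(\cos\vartheta-1)\frac{Y_\theta}{X}\;\in E_3 .
\]
Since $\partial_\tau$ commutes with $\nabla$,
\[
\partial_\tau q_1=\partial_\theta p_1-Ap_2,\qquad
\partial_\tau q_2=\partial_\theta p_2+Ap_1,\qquad
\partial_\tau A=p_1q_2-p_2(2\cot\theta+q_1).
\]
The components of (\ref{wm}) are
\begin{align*}
\partial_\tau p_1&=\eps^2[(\partial_\theta+\cot\theta)q_1-2-Aq_2],\\
\partial_\tau p_2&=\eps^2[(\partial_\theta+\cot\theta)q_2+A(2\cot\theta+q_1)].
\end{align*}
Now put
\begin{align*}
z&=\eps\Big(q_1,\frac{q_2-A}{\sqrt2},\frac{q_2+A}{\sqrt2}\Big)
\in E_1\times E_1\times E_3,\\
{\sf D}p&=\Big(\partial_\theta p_1,\;
\frac{(\partial_\theta+2\cot\theta)p_2}{\sqrt2},\;
\frac{(\partial_\theta-2\cot\theta)p_2}{\sqrt2}\Big).
\end{align*}
With ${\sf D}^\dagger$ the adjoint for the measure $\sin\theta\,d\theta$, the
five equations become
\begin{align}
p_\tau&=-\eps{\sf D}^\dagger z+
\Big(\frac{z_2^2-z_3^2}{2}-2\eps^2,\;\frac{z_1(z_3-z_2)}{\sqrt2}\Big),
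\label{peq}\\
z_\tau&=\eps{\sf D}p-\tanh\tau\;z+{\sf H}(p)z,\qquad
{\sf H}(p)=\frac1{\sqrt2}\begin{pmatrix}0&p_2&-p_2\\ p_2&-\sqrt2p_1&0\\
-p_2&0&\sqrt2p_1\end{pmatrix}. \label{zeq}
\end{align}
Equation (\ref{zeq}) holds for any regular $y$, while (\ref{peq}) is the Ernst
equation. The symmetric matrix ${\sf H}(p)$ has eigenvalues $0$ and $\pm|p|$.

In the Appendix we show that this is a symmetric hyperbolic system on $S^2$,
with smooth coefficients, for $U=(p,z)$. Let $\|\cdot\|_k$ be the $H^k(S^2)$
norm, with $\|\cdot\|_{-1}=0$. We also show that there is a constant $K$,
{\it independent of $k$}, with the following two properties. A solution with
$|U|_0\le2$ satisfies
\be
\frac{d}{d\tau}\|U\|_k\le(K+C_k\eps)\|U\|_k+C_k|U|_1\|U\|_{k-1}+C_k\eps^2 .
\label{E1}
\ee
If $U$ is a solution, and $\bar U$ solves the system with an additional source
$g$ and has $|\bar U|_0\le2$, then $\delta U=U-\bar U$ satisfies
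\be
-\frac{d}{d\tau}\|\delta U\|_k\le(K+C_k\eps+C_k|\delta U|_0)\|\delta U\|_k
+C_k|\bar U|_k\|\delta U\|_{k-1}+\|g\|_k . \label{E2}
\ee

The following lemma connects the two formulations.

\medskip\noindent
{\bf Lemma.} {\it Let $y=O(e^{a\tau})$ be regular, with speed at most $a_1$.
Suppose that it solves (\ref{wm}) with an error $f=O(e^{-2\tau})$ added on the
right. Then, in any parallel frame as above,}
\be
h=O(e^{a\tau}),\qquad p=O(1),\qquad p_\tau=O(e^{-\lambda\tau}),\qquad
z=O(e^{-(1-a)\tau}). \label{frame}
\ee

To prove this we use $\partial_\tau e_i=p_iy$ and
$\partial_\tau p_i=\la\eps^2Z+f,e_i\ra$. Let $m(\tau)$ be the supremum of
$|p|_k$ up to time $\tau$. The first equation gives
$|e_i|_k\le C(1+m)e^{a\tau}$, and the second then gives
$|p_\tau|_k\le C(1+m)e^{-\lambda\tau}$. By Gronwall's inequality $m$ is bounded,
which proves the first three statements.

At fixed $\theta$, (\ref{zeq}) is a linear equation for $z$ with source
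$O(e^{-\tau})$. Its homogeneous solutions are bounded by a constant times
$e^{-(1-a_1)\tau}$. This gives the bound on $|z|_0$. The $k$-th derivative
$\partial_\theta^kz$ obeys the same equation, with a further source bounded by
$C|z|_{k-1}$. Induction on $k$ completes the proof.

\section{THE ERNST POTENTIAL}

In this section we fix $J$ and a regular pair $w_\infty$, and choose
$\sup v<a_0<a_1<a<1$. We impose neither (\ref{bal}) nor the vanishing of
$\alpha$ at the poles.

\subsection{Existence}

For large $\tau$ define
\be
w^{(0)}=w_\infty,\qquad
w^{(n+1)}(\tau)=w_\infty-\int_\tau^\infty F(\tau',w^{(n)}(\tau'))\,d\tau' .
\ee
By (\ref{lip}), $w^{(n)}-w^{(n-1)}=O(e^{-n\lambda\tau})$. The defect
\[
w^{(n)}_\tau-F(\tau,w^{(n)})=F(\tau,w^{(n-1)})-F(\tau,w^{(n)})
\]
and its $\tau$ derivative are therefore $O(e^{-(n+1)\lambda\tau})$. Put
$\nu=K+10$ and fix $n$ with $(n+1)\lambda\ge\nu+4$.

Let $(\bar y,\bar\xi)=\cG_\tau(w^{(n)})$. The image $(r_1,r_2)$ of the defect
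under $d\cG_\tau$ is $O(e^{-(\nu+3)\tau})$, and so is its $\tau$ derivative. We
have $\bar y_\tau=\bar\xi+r_1$, and $\bar y$ solves (\ref{wm}) with the error
\[
f=r_2+\partial_\tau r_1-\la2\bar\xi+r_1,r_1\ra\bar y=O(e^{-(\nu+1)\tau}).
\]
Choose a parallel frame $\bar h$ along $\bar y$. By the Lemma, its variables
$\bar U$ obey (\ref{frame}). They solve (\ref{peq})--(\ref{zeq}) with a source
$g=O(e^{-\nu\tau})$.

For large $T$ let $U$ be the exact solution with $U(T)=\bar U(T)$, evolved
towards smaller $\tau$. As long as $|\delta U|_0\le e^{-\tau}$, inequality
(\ref{E2}) gives
\[
\|\delta U(\tau)\|_k\le C_k\int_\tau^Te^{K(\tau'-\tau)}
\big(\|\delta U(\tau')\|_{k-1}+e^{-\nu\tau'}\big)d\tau' .
\]
Since $\nu>K$, induction on $k$ yields
$\|\delta U\|_k\le C_ke^{-\nu\tau}$, with constants independent of $T$. The
case $k=2$ and Sobolev's inequality improve the assumption on $|\delta U|_0$
for $\tau\ge\tau_1$, where $\tau_1$ does not depend on $T$. Hence $U$ exists on
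$[\tau_1,T]$ and satisfies these bounds there.

Solve $h_\tau=h\,{\bf p}$ with $h(T)=\bar h(T)$. This gives a regular $y$ with
a parallel frame. The quantity $z$ computed from this frame solves the linear
equation (\ref{zeq}) and has the right value at $T$. It therefore equals the
$z$ of $U$, and (\ref{peq}) shows that $y$ solves (\ref{wm}).

The entries of $\bar h^{-1}$ are linear in those of $\bar h$, and
\be
\partial_\tau(h\bar h^{-1})=(h\bar h^{-1})\,
\bar h({\bf p}-\bar{\bf p})\bar h^{-1}. \label{hh}
\ee
Thus $h\bar h^{-1}=1+O(e^{-(\nu-2)\tau})$, and
$(y,y_\tau)-(\bar y,\bar\xi)=O(e^{-(\nu-3)\tau})$. Applying $\cG_{-\tau}$ costs
at most a factor $e^{3\tau}$, by (\ref{flow}), so $w-w^{(n)}=O(e^{-4\tau})$.
All these bounds are uniform in $T$. By the Arzel\`a-Ascoli theorem, a
subsequence converges as $T\to\infty$ to a regular solution on
$[\tau_1,\infty)$ with
\be
w-w_\infty=O(e^{-\lambda\tau}). \label{rate}
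\ee

\subsection{Uniqueness}

Let $y$ and $\tilde y$ have the same asymptotic data. Then
\[
w-\tilde w=-\int_\tau^\infty[F(\tau',w)-F(\tau',\tilde w)]\,d\tau' ,
\]
and repeated use of (\ref{lip}) gives $w-\tilde w=O(e^{-n\lambda\tau})$ for
every $n$. We call such a quantity rapidly decreasing. By (\ref{flow}),
$y-\tilde y$ and $y_\tau-\tilde y_\tau$ are rapidly decreasing. Because
$1/y^-\le y^+$, the same is true of $u-\tilde u$, $\psi-\tilde\psi$ and their
$\tau$ derivatives.

Choose the two parallel frames so that
$\vartheta-\tilde\vartheta=-\int_\tau^\infty(Y_\tau/X-\tilde Y_\tau/\tilde X)
\,d\tau'$. Then $h-\tilde h$ and $\delta U=U-\tilde U$ are rapidly decreasing.
By the Lemma we may apply (\ref{E2}) with $k=0$ and $g=0$, which gives
\[
\|\delta U(\tau)\|_0\le Ce^{K(T-\tau)}\|\delta U(T)\|_0\longrightarrow0
\qquad(T\to\infty).
\]
So $U=\tilde U$. By (\ref{hh}), $h\tilde h^{-1}$ is independent of $\tau$. It
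tends to the identity, and hence $y=\tilde y$.

\subsection{Stability}

Fix an integer $k_0\ge10(K+2)/(1-a)$. By the Lemma, for the solution just
constructed there is a $\Lambda$ such that at every large time $\tau_0$
\be
|p|_0<a_0,\qquad
|p|_{k_0}+e^{(1-a)\tau_0}|z|_{k_0}+e^{-a\tau_0}|h|_2+|w|_0+|J|<\Lambda .
\label{open}
\ee
These are open conditions on $J$ and the Cauchy data at $\tau_0$, if we keep
the same angle $\vartheta$ at that time. We claim that if $\tau_0$ is large
enough in terms of $\Lambda$ and $a_0,a_1,a$, then {\it every} regular solution
satisfying (\ref{open}) has asymptotic data. In the next two paragraphs $C$
does not depend on $\tau_0$.

Consider an interval starting at $\tau_0$ on which $|p|_0\le a_1$,
$|z|_0\le1$ and $|U|_1\le\Lambda+2$. From (\ref{E1}), by induction on $k$,
\[
\|U\|_{k_0}\le Ce^{(K+1)\tau}.
\]
From (\ref{zeq}) we have $\partial_\tau|z|\le(a_1-\tanh\tau)|z|+C\eps$ at each
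point, so that $|z|_0\le Ce^{-(1-a)\tau}$. Interpolation and the choice of
$k_0$ give
\[
|z|_3\le C\|z\|_5\le C\|z\|_0^{1-5/k_0}\|z\|_{k_0}^{5/k_0}
\le Ce^{-(1-a)\tau/2}.
\]
Equation (\ref{peq}) now yields $|p_\tau|_2\le Ce^{-(1-a)\tau}$, and so
$|p(\tau)-p(\tau_0)|_2\le Ce^{-(1-a)\tau_0}$. For large $\tau_0$ all three
assumptions are strictly improved. The solution therefore exists, and the
bounds hold, for all $\tau\ge\tau_0$.

Since $|p|_0\le a_1$ and $|p|_2\le C$, the equation $h_\tau=h\,{\bf p}$ and its
first two $\theta$ derivatives give $|h|_2\le Ce^{a\tau}$. Hence
$|Z|_0\le Ce^{a\tau}$. In (\ref{osc}) we regard $Z$ and $\sigma=|p|^2$ as known
functions. It is then an ordinary differential equation, polynomial in $(x,V)$,
with coefficients bounded by $Ce^{-\lambda\tau}$. For large $\tau_0$ it follows
that $|w|_0\le\Lambda+1$ for all $\tau\ge\tau_0$.

It remains to treat higher derivatives. As $K$ is independent of $k$,
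(\ref{E1}) gives $\|U\|_k\le C_ke^{(K+1)\tau}$ for all $k$. The same
interpolation, at higher order, gives $z=O(e^{-(1-a)\tau/2})$. Then $p=O(1)$ by
(\ref{peq}), and $h$ and $Z$ are $O(e^{a\tau})$. The coefficients in
(\ref{osc}) are thus $O(e^{-\lambda\tau})$. For $k\geq1$, $\partial_\theta^kw$
obeys a linear equation whose coefficients and source are, by induction,
bounded by $C_ke^{-\lambda\tau}$. So $w_\tau=O(e^{-\lambda\tau})$, and $w$
converges in $C^\infty$ to a pair of speed at most $a_1$. This proves the claim.

\subsection{Continuity and distance to the geodesic}

Suppose that a sequence of Cauchy data at $\tau_0$, with their values of $J$,
converges smoothly to those of our solution. The constants of the last
subsection, and so those in (\ref{rate}), are uniform along the sequence.
Continuous dependence on finite time intervals then shows that the asymptotic
data converge.

Conversely, let a sequence of asymptotic data converge. The constants in the
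existence proof are uniform along it. So every subsequence of the solutions has
a further subsequence converging smoothly on compact subsets of
$[\tau_1,\infty)$. By (\ref{rate}) the limit has the limiting data, and by
uniqueness the whole sequence converges to it.

Finally, fix $\tau$ and $\theta$. For $\tau'\ge\tau$ let $\eta(\tau')$ be the
point with parameter $\tau$ on the geodesic that osculates at time $\tau'$.
Then $\eta(\tau)=y(\tau)$, and $\eta(\infty)$ lies on the limiting geodesic.
The vector $d\eta/d\tau'$ is the value at $\tau$ of a Jacobi field. This field
vanishes at $\tau'$, and its derivative there is $\eps^2(Z+\la Z,y\ra y)$.

The component of $Z$ along the geodesic is at most $Ce^{2a\tau'}$. The normal
component is at most $Ce^{a\tau'}$, because the unit normal is a constant vector
along the geodesic and is bounded at $x$. (If $V=0$, then $y=x$ is bounded and
all components obey the second bound.) Between $\tau'$ and $\tau$ these
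components are multiplied by at most $\tau'-\tau$ and
$(\tau'-\tau)e^{a(\tau'-\tau)}$ respectively. Hence
$|d\eta/d\tau'|\le C(\tau'-\tau)e^{-\lambda\tau'}$. Integration proves the
first statement of (c).

\section{THE METRIC}

Let $\Phi$ be a regular solution for small $t$ with asymptotic data. We must
decide when (\ref{con}) has a smooth solution with $M=u$ on both axes. The
numerators
\be
RW_\pm=\frac R2\Big(u_\pm^2+\frac{Y_\pm^2}{X^2}-4\Big)
\pm2\sin t\cos\theta\;u_\pm \label{RW}
\ee
are smooth, but the denominators $R_\mp$ vanish on the diagonals $\theta=t$ and
$\theta=\pi-t$. In null form (\ref{ernst}) is
$2RD_-\Phi_++R_-\Phi_++R_+\Phi_-=0$, and it implies
\be
\partial_\mp(RW_\pm)=-R_\pm\Big(\frac12\la\Phi_+,\Phi_-\ra
+\frac2{\sin^2\theta}\Big). \label{transport}
\ee
In particular $RW_-$ is constant along $\theta=t$. On this line
\[
RW_-=\tfrac12\big[(p_1+2\cos t+z_1)^2+(p_2+\eps q_2)^2\big]-2 .
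\]
As $t\to0$ along it, (\ref{frame}) gives $z\to0$ and $p\to(\alpha(0),0)$.
Therefore
\be
RW_-\big|_{\theta=t}=\tfrac12\,(2+\alpha(0))^2-2 . \label{match}
\ee
The same formula, with $\alpha(\pi)$, holds for $RW_+$ on $\theta=\pi-t$. Since
$|\alpha|<1$, both expressions vanish if and only if
$\alpha(0)=\alpha(\pi)=0$. This is the condition $\alpha\in E_2$, which is thus
necessary for a Gowdy model. Assume that it holds.

The quotients $RW_\pm/R_\pm$ are then smooth, because the zeros of $R_\pm$ are
simple. They are interchanged by $\theta\to-\theta$. By (\ref{transport}) and
$R_{+-}=0$, they are the components of a closed one-form. So (\ref{con}) has a
solution $\Gamma\in E_0$, unique up to a constant. On the axes (\ref{RW}) gives
$\Gamma_t=2u_t$, so $M-u=\Gamma-2u$ is constant along each axis. We make it zero
at $\theta=0$ and compute it at $\theta=\pi$.

Solving (\ref{con}) for $\Gamma_\theta$, we find
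\begin{align}
(\sin^2\theta-\sin^2t)\,\Gamma_\theta={}&-\cos t\,\sin^2\theta\,
\la\Phi_\tau,\Phi_\theta\ra\nonumber\\
&-\frac12\sin\theta\cos\theta\Big[\sigma+
\eps^2\Big(|\Phi_\theta|^2-\frac4{\sin^2\theta}\Big)\Big]. \label{Gth}
\end{align}
The last term in the bracket equals
$\eps^2(q_1^2+q_2^2+4q_1\cot\theta-4)$. It tends to zero in $C^\infty$ by
(\ref{frame}). From (\ref{flow}),
\[
\la\Phi_\tau,\Phi_\theta\ra=\la V,\nabla x\ra+\tfrac12\tau\sigma_\theta .
\]
Let $I(\theta)$ denote the integrand in (\ref{bal}). It is the limit of
$\la V,\nabla x\ra+\frac12\sigma\cot\theta$. Using (\ref{rate}), we conclude
that
\be
(\sin^2\theta-\sin^2t)\Big[\Gamma_\theta+\frac\tau2(v^2)_\theta\Big]
\longrightarrow-I(\theta)\sin^2\theta\qquad\hbox{in }C^2 .
\ee
The left side vanishes at $\theta=\pm t$ and $\theta=\pi\pm t$. Near each pole
the square bracket is therefore a smooth multiple of a second divided
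difference of a function bounded in $C^2$. It follows that the bracket is
uniformly bounded. It converges to $-I$ for $0<\theta<\pi$.

At the poles $v=0$, so $u\to u_0$ there by the distance estimate of Section IV.
Dominated convergence now gives
\be
\Gamma+\frac\tau2v^2\longrightarrow2u_0(0)-\int_0^\theta I\,d\theta'
\ee
uniformly in $\theta$. The constant value of $M-u$ on the axis $\theta=\pi$ is
thus
\[
2u_0(0)-2u_0(\pi)-\int_0^\pi I\,d\theta ,
\]
which vanishes exactly when (\ref{bal}) holds.

We can now assemble the proof of the Theorem. For data in ${\cal D}$,
Section IV gives a unique $\Phi$ for small $t$. Equations (\ref{twist}) and
(\ref{con}) complete it to a smooth vacuum metric, and Chru\'sciel's theorem
extends this uniquely to $0<t<\pi$. This is (a).

The calculation above also shows that the data of any model in ${\cal U}$ lie
in ${\cal D}$. Openness follows from the claim after (\ref{open}). Continuity
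in both directions was shown for $\Phi$ at large $\tau$. It extends to all
compact time intervals by continuous dependence for
(\ref{peq})--(\ref{zeq}). It passes to $M$ and $Q$ because integration, and
division by a function with simple zeros, are continuous in $C^\infty$. This is
(b), and both statements of (c) have been proved.

\section{HORIZONS AND SINGULARITIES}

\subsection{Points where $v\neq0$}

Fix $\theta\in(0,\pi)$ with $v(\theta)\ne0$. Put $\kappa=v$, except when
$\beta=0$ and $\alpha>0$, in which case put $\kappa=-v$. Along the limiting
geodesic $X_0/X=\cosh v\tau-(\alpha/v)\sinh v\tau$, so (c) gives
$u/\tau\to-\kappa$.

By (\ref{ernst}) and (\ref{frame}), $u_{\tau\tau}+(Y_\tau/X)^2$ is integrable
in $\tau$, while $u_\tau^2+(Y_\tau/X)^2\to v^2$. Hence $u_\tau\to-\kappa$ and
$Y_\tau/X\to0$. From (\ref{frame}) and (\ref{con}) we also get
\[
M_\tau\to\kappa-\tfrac12\kappa^2,\qquad
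\eps M_\theta,\;\;\eps X_\theta/X,\;\;\eps Y_\theta/X\;\to\;0 .
\]
The derivatives $\partial_\tau$ and $\eps\partial_\theta$ of all these
quantities tend to zero. This holds for $p$ and $z$ by (\ref{frame}) and
(\ref{zeq}). It survives the rotation to the coordinate frame, because
$\vartheta_\tau=Y_\tau/X$ and $\eps\vartheta_\theta=\eps(A+Y_\theta/X)$ tend to
zero.

Let ${\cal N}=\eps e^{M/2}$, and use the orthonormal frame suggested by
(\ref{met}). Its structure functions, multiplied by ${\cal N}$, are constant
linear combinations of the quantities above and of $\cos t$ and
$\eps\cot\theta$. So ${\cal N}^2$ times the curvature converges to its value
for the Kasner metric
\[
t^{\kappa^2/2-\kappa}(-dt^2+d\theta^2)+t^\kappa d\varphi^2
+t^{2-\kappa}d\chi^2 .
\]
With $\Delta=\kappa^2-2\kappa+4$, the Kasner exponents are
$(\kappa^2-2\kappa,\;2\kappa,\;4-2\kappa)/\Delta$, and
\be
{\cal N}^4R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}\longrightarrow
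\tfrac14\kappa^2(\kappa-2)^2\Delta>0 .
\ee
Since $\ln{\cal N}\sim-\Delta\tau/4$, the Kretschmann scalar diverges. Isolated
points with $\kappa=-v$ are true spikes in the sense of \cite{rw}.

\subsection{Intervals where $v=0$}

Suppose that $v$ vanishes on an open subinterval of $(0,\pi)$. In terms of
$\rho=\sin^2(t/2)$, equation (\ref{ernst}) is
\[
D_\rho[\rho(1-\rho)\Phi_\rho]=(D_\theta+\cot\theta)\Phi_\theta .
\]
It has a formal power series solution in $\rho$ starting with $(X_0,Y_0)$,
since at each order $n^2$ times the $n$-th coefficient is determined by the
earlier ones. The truncations of this series have the same asymptotic data as
$\Phi$ on the interval, and they solve (\ref{osc}) up to arbitrarily high
order. As $F$ is local in $\theta$, the iteration of (\ref{lip}) used for
uniqueness shows that $\Phi$ agrees with the series to all orders. By the
equation, so do its derivatives. Thus $\Phi$ is smooth in $(\rho,\theta)$ up to
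$\rho=0$.

By (\ref{twist}) and (\ref{con}), $Q$ and $\Gamma$ are also smooth, and they
take constant values $Q_0$ and $\Gamma_0$ at $\rho=0$. The metric is
\[
e^{\Gamma-u}\Big(-\frac{d\rho^2}{\rho(1-\rho)}+d\theta^2\Big)
+4e^{-u}\rho(1-\rho)\,d\chi^2+X(d\varphi+Q\,d\chi)^2 .
\]
The substitution
\[
\chi=\chi'+\tfrac12e^{\Gamma_0/2}\ln\rho,\qquad
\varphi=\varphi'-\tfrac12Q_0e^{\Gamma_0/2}\ln\rho
\]
makes it smooth and nondegenerate at $\rho=0$, which is a null hypersurface. The
interval is therefore a piece of a regular horizon.

Any closed subset of $[0,\pi]$ containing the endpoints is the zero set of some
$\alpha\in E_2$ with $|\alpha|<1$. Take $\beta=0$ and adjust $u_0$ as in
Section II. We obtain a Gowdy model with a horizon on the interior of that set,
and with divergent curvature at every point of its complement. The ``angular
windows'' described in \cite{oqr} for the Erez-Rosen metric are isolated
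directions. Here they can be arbitrary bands.

\subsection{The Kerr, Zipoy-Voorhees and Erez-Rosen metrics}

Consider a Kerr metric with mass $m$ and rotation parameter $\ell$, $|\ell|<m$,
and put $r=m+\sqrt{m^2-\ell^2}\cos t$. The functions $u$ and $\psi$ are smooth
and even in $t$ up to the event horizon $r=r_+$. So the model lies in
${\cal U}$, with
\be
\alpha=\beta=0,\qquad
e^{u_0}=\frac{(r_+^2+\ell^2)^2}{r_+^2+\ell^2\cos^2\theta}.
\ee
The same argument applies to every model that is smooth up to a horizon at
$t=0$. For these, (\ref{bal}) reduces to the condition $u_0(0)=u_0(\pi)$ of
\cite{ha}.

By (b), every Gowdy model sufficiently close to a Kerr interior is generated by
data in ${\cal D}$. When $\ell\neq0$ the Theorem applies at the inner horizon as
well. Near Kerr, evolution from $t=0$ to $t=\pi$ is then a homeomorphism between
open sets of asymptotic data.

For the Zipoy-Voorhees metric $u=2\delta\tau+2\ln\eps$, so $\alpha=2\delta-2$.
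For the Erez-Rosen metric $\alpha=2qP_2(\cos\theta)$. If (\ref{match}) equals
$2s$, then $e^M$ behaves as $|\theta-t|^{-s}$ near the diagonal. We find
$s=\delta^2-1$ and $s=q^2+2q$, which are the exponents obtained in \cite{oqr}.
In the range $v<1$, these metrics are thus Gowdy models in our sense only for
$\delta=1$ and $q=0$.

The Appendix of \cite{oqr} proposes to remove the factor $|\theta-t|^{-s}$ by a
new null coordinate $\int|\sin(\theta-t)|^{-s}\,d(\theta-t)$. For $s\geq1$,
which includes the Tomimatsu-Sato metric with $\delta=2$, this integral
diverges. The diagonal is then sent to infinity and is not crossed. No such
difficulty arises for the models of the Theorem.

\section{CONCLUSIONS}

The horizon method produces particular $S^1\times S^2$ Gowdy models from known
exterior solutions. We have shown that the exterior can be replaced by four
free functions on the surface $t=0$. The two conditions at the poles make the
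metric smooth across the diagonals, and the balance condition removes the
conical singularity. The resulting models are smooth everywhere between $t=0$
and $t=\pi$. They form an open set that contains all models with a smooth
horizon at $t=0$. The loss of a free function in \cite{stahl} is therefore not
an essential feature of this topology.

We do not claim that ${\cal U}$ is dense. The Theorem does not cover data for
which the velocity of the rotational Ernst potential reaches one. In particular
it omits the second root $\alpha=-4$ of (\ref{match}), which is the behavior of
the Schwarzschild singularity. On $S^3$ different Killing vectors vanish on the
two axes, so two Ernst potentials would have to be matched in the interior. We
have not carried this out.

\section*{APPENDIX}

We identify $f\in E_s$ with the trace-free symmetric tensor
$f\,{\rm Re}(d\theta+i\sin\theta\,d\varphi)^s$ on the unit sphere, normalizing
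the fiber metric so that its length is $|f|$. Near a pole such a tensor has
Cartesian components proportional to the real and imaginary parts of
$f(\theta)e^{is\varphi}$. Hence $E_s$ consists precisely of the smooth
trace-free symmetric $s$-tensors that are invariant under the group $O(2)$ of
rotations about the axis and reflections in meridian planes.

The norm $|f|_k$ is equivalent to the $C^k(S^2)$ norm. To see this, expand $f$
at a pole. Each term $\theta^{s+2j}e^{is\varphi}$ is a polynomial in Cartesian
coordinates, and the $j$-th derivative of the Taylor remainder is bounded by
$C|f|_k\theta^{k-j}$.

Up to constant factors, the trace-free symmetrized derivative and the
divergence act as
\[
\partial_\theta-s\cot\theta:E_s\to E_{s+1},\qquad
\partial_\theta+s\cot\theta:E_s\to E_{s-1}.
\]
The trace-free symmetrized product and the contraction act as multiplication,
$E_s\times E_{s'}\to E_{s+s'}$ and $E_s\times E_{s'}\to E_{|s-s'|}$.

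The components $p_1,p_2,z_1,z_2,z_3$ have ranks $0,2,1,1,3$. Inspection of
(\ref{peq})--(\ref{zeq}) shows that every derivative and every product there is
of one of these types. The system is thus the restriction to invariant tensors
of an $O(2)$-equivariant system on $S^2$,
\be
U_\tau=\eps{\sf L}U-\tanh\tau\,(0,z)+{\cal B}(U,U)-2\eps^2(1,0,0,0,0).
\ee
Here ${\sf L}(p,z)=(-{\sf D}^\dagger z,{\sf D}p)$ is a skew-adjoint first order
operator with smooth coefficients, and ${\cal B}$ is a covariantly constant
symmetric bilinear map. This is a semilinear symmetric hyperbolic system. It has
unique local smooth solutions, which depend continuously on the data and
persist as long as $|U|_0$ is bounded \cite{taylor}. By uniqueness, invariant
data give invariant solutions.

Let $\hat\nabla$ be the covariant derivative of the sphere. Apply
$\hat\nabla^j$, $j\le k$, and take the $L^2$ product with $\hat\nabla^jU$. The
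principal part of ${\sf L}$ cancels, and its commutators contribute at most
$C_k\eps\|U\|_k^2$. The term with $\tanh\tau$ contributes at most $\|U\|_k^2$.

In $\hat\nabla^j{\cal B}(U,U)$, the part in which all derivatives fall on one
factor is bounded pointwise by $2\|{\cal B}\|\,|U|_0\,|\hat\nabla^jU|$. In the
remaining terms both factors are differentiated. The Gagliardo-Nirenberg-Moser
inequality \cite{taylor}, applied to $\hat\nabla U$, bounds them in $L^2$ by
$C_k|U|_1\|U\|_{k-1}$. This proves (\ref{E1}) with $K=1+4\|{\cal B}\|$.

In the equation for $\delta U$ the quadratic terms are
$2{\cal B}(\bar U,\delta U)+{\cal B}(\delta U,\delta U)$. When all derivatives
in the first fall on $\delta U$, we get the same constant $K$. Its other terms
are bounded by $C_k|\bar U|_k\|\delta U\|_{k-1}$. The second is bounded in $H^k$
by $C_k|\delta U|_0\|\delta U\|_k$, again by Moser's inequality. These bounds
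hold in either direction of time, which proves (\ref{E2}).

\end{document}
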